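\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of Yu's bound for equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lines through the origin of $\R^n$ are equiangular when every two of them
meet at the same angle. Write $M_\alpha(n)$ for the largest number of such
lines with angle $\arccos\alpha$. Yu proved by semidefinite programming that
$M_{1/a}(n)\le\frac12(a^2-2)(a^2-1)$ for $a\ge3$ and $a^2-2\le n\le3a^2-16$.
We give a short, self-contained proof that needs only Bessel's inequality and
one eigenvector. A single inequality, due to Balla, is summed once over an
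orthonormal basis and once over the lines. The same computation covers all
$n\le a^3-2a^2+2a-2$, and it leads to a brief proof of the known result on
maximum spherical two-distance sets.
\end{abstract}

\maketitle

\section{Introduction}

Lines through the origin of $\R^n$ are \emph{equiangular} when every two of
them meet at the same angle. The question of how many there can be goes back
to Haantjes \cite{haa48}. Lemmens and Seidel \cite{lem73} began the study of
$M_\alpha(n)$, the largest number of such lines with the prescribed angle
$\arccos\alpha$. Barg and Yu \cite{barg14} computed semidefinite programming
bounds for $M_{1/a}(n)$, and these stay constant over long ranges of $n$.
Yu then proved that this happens in general.

\begin{thm}[Yu \cite{yu17}]\label{thm:main}
Let $a\ge3$ be real and let $n$ be an integer with
$a^2-2\le n\le3a^2-16$. Then
\[
M_{1/a}(n)\le\tfrac12(a^2-2)(a^2-1).
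\]
\end{thm}

The shortest earlier proof we know is that of Glazyrin and Yu
\cite[Section 2.2]{gy18}, which rests on the positive definiteness of
Gegenbauer polynomials. The range of dimensions was later extended by Kao and
Yu \cite{ky22}, and much further by Balla \cite{bal21}, with longer arguments.

The purpose of this note is to give a simpler proof. It quotes nothing beyond
elementary linear algebra, it treats all real $a\ge3$ at once, and its only
real calculation is the factorization of a cubic. It also yields more
dimensions than Theorem \ref{thm:main} asks for, as Table \ref{table:ex}
shows. These dimensions are covered by \cite{bal21}, so our contribution is
the proof and not a new bound.

\begin{table}[htb]
\caption{Dimensions in which the bound is obtained}
\label{table:ex}
\begin{tabular}{|c|c|c|c|}\hline
$1/a$ & bound & Theorem \ref{thm:main} & our proof (Theorem \ref{thm:cubic})\\ \hline
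$1/3$  & 28    & 7 -- 11    & $n\le13$\\
$1/5$  & 276   & 23 -- 59   & $n\le83$\\
$1/7$  & 1128  & 47 -- 131  & $n\le257$\\
$1/9$  & 3160  & 79 -- 227  & $n\le583$\\
$1/11$ & 7140  & 119 -- 347 & $n\le1109$\\
$1/13$ & 14028 & 167 -- 491 & $n\le1883$\\ \hline
\end{tabular}
\end{table}

A \emph{spherical two-distance set} is a set of unit vectors in which the
inner products of distinct vectors take two values. Let $g(n)$ be the largest
size of such a set in $\R^n$. The next theorem was obtained with a computer
for $n\le417$ in \cite{yu17}, and for all $n$ in \cite{gy18}. Our
inequalities give it in a few more lines.

\begin{thm}\label{thm:two}
If $n\ge7$ and $n+3$ is not the square of an odd integer, then
$g(n)=n(n+1)/2$.
\end{thm}

Section 2 reviews the earlier methods and proves Theorem \ref{thm:main}.
Section 3 deduces Theorem \ref{thm:two}. Section 4 compares the proofs and
discusses equality and the limits of the method.

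\section{The bound for equiangular lines in $\R^n$}

We first recall what is known. Three classical results appear in
\cite{lem73}. Gerzon's bound says that $\R^n$ contains at most $n(n+1)/2$
equiangular lines; at $n=a^2-2$ this is the number in Theorem
\ref{thm:main}. Neumann's theorem says that $M_{1/a}(n)\le2n$ unless $a$ is an
odd integer. The relative bound says that
\begin{equation}\label{eq:rel}
M_{1/a}(n)\le\frac{n(a^2-1)}{a^2-n}\qquad\text{for } n<a^2 .
\end{equation}
None of the three is used in this section.

Yu's proof solves a relaxation of the Bachoc--Vallentin semidefinite program
symbolically. Glazyrin and Yu reduce to odd $a$ by Neumann's theorem, choose
signs and project to obtain a two-distance set in $\R^{n-1}$, and then combine
the Delsarte inequalities of degrees $1$ and $3$.

The work closest to ours is Balla's \cite{bal21}. He proves
\[
M_{1/a}(n)\le\max\bigl\{\tfrac12(a^2-2)(a^2-1),\,2n\bigr\},
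\]
as well as a complex version of Yu's bound for $n$ up to about $a^3$. Both
proofs go through the largest eigenvalue of the Gram matrix. We take from him
the use of this eigenvalue and the matrix projection in Lemma
\ref{lem:bessel}. Moreover, \eqref{eq:B} below is the sum over all the lines
of his pointwise eigenvector inequality (see also \cite{gl26}). His proof of
the real bound continues with an auxiliary graph, degree estimates and a
bootstrapping argument of Alon--Boppana type. Our observation is that, for
Theorem \ref{thm:main}, one more summation replaces all of this.

The idea is that as soon as the number of lines exceeds the bound, the largest
eigenvalue must jump, and after the jump it is too large to fit in few
dimensions.

Fix $a\ge3$ and unit vectors $v_1,\dots,v_N\in\R^n$ with
$\ip{v_i}{v_j}=\pm1/a$ for $i\ne j$. For matrices we write
$\ip XY=\tr(X^TY)$ and $\|X\|^2=\ip XX$. Put
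\[
F=\sum_{i=1}^N v_iv_i^T,\qquad
\mu=1+\frac{N-1}{a^2},\qquad
\kappa=\frac{a^2-1}{2\mu}.
\]
Then $\sum_k\ip{v_i}{v_k}^2=\mu$ for every $i$, and $N=(a^2-2\kappa)\mu$.
Write the largest eigenvalue of $F$ as $t\mu$, and let $u$ be a unit
eigenvector for it, so that $\sum_i\ip u{v_i}^2=t\mu$. Since
$t\mu\ge v_1^TFv_1=\mu$ and $(t\mu)^2\le\tr F^2=N\mu<a^2\mu^2$, we have
\begin{equation}\label{eq:t}
1\le t<a .
\end{equation}

The first lemma is Bessel's inequality for the matrices $v_iv_i^T$.

\begin{lem}[cf.\ \cite{bal21}]\label{lem:bessel}
For every real $n\times n$ matrix $Y$,
\[
a^2\sum_i(v_i^TYv_i)^2\le(a^2-1)\|Y\|^2+\frac{\ip YF^2}{\mu}.
\]
\end{lem}

\begin{proof}
Let $J$ be the $N\times N$ all-ones matrix. The Gram matrix of the $v_iv_i^T$
is $K=\bigl((a^2-1)I+J\bigr)/a^2$, and $K^{-1}=(a^2I-J/\mu)/(a^2-1)$. Put
$y_i=v_i^TYv_i$ and $x=K^{-1}y$. Then
\[
0\le\Bigl\|Y-\sum_ix_iv_iv_i^T\Bigr\|^2=\|Y\|^2-y^TK^{-1}y .
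\]
This is the claim, because $\sum_iy_i=\ip YF$.
\end{proof}

\begin{lem}\label{lem:sums}
We have
\begin{align}
t(a^2-t)&\le\kappa(n+1),\label{eq:A}\\
t(a^2-t^2)&\le\kappa(a^2-2\kappa+t).\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
For a unit vector $w$, take $Y=uw^T+wu^T$. Then
$v_i^TYv_i=2\ip u{v_i}\ip w{v_i}$, $\|Y\|^2=2+2\ip uw^2$ and
$\ip YF=2t\mu\ip uw$. So Lemma \ref{lem:bessel}, divided by $4\mu$, reads
\[
\frac{a^2}{\mu}\sum_i\ip u{v_i}^2\ip w{v_i}^2\le\kappa+(\kappa+t^2)\ip uw^2 .
\]
Summing over the vectors $w$ of an orthonormal basis gives
$a^2t\le\kappa n+\kappa+t^2$, which is \eqref{eq:A}. Summing over
$w=v_1,\dots,v_N$ gives $a^2t\mu\le\kappa N+(\kappa+t^2)t\mu$, which is
\eqref{eq:B} because $N=(a^2-2\kappa)\mu$.
\end{proof}

\begin{thm}\label{thm:cubic}
If $a\ge3$ and $n\le a^3-2a^2+2a-2$, then
\[
M_{1/a}(n)\le\tfrac12(a^2-2)(a^2-1).
\]
\end{thm}

Theorem \ref{thm:main} is a special case, since
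\[
(a^3-2a^2+2a-2)-(3a^2-16)=a(a-3)^2+(a-\tfrac72)^2+\tfrac74>0 .
\]

\begin{proof}
Suppose that $N>\frac12(a^2-2)(a^2-1)$. Then $\mu>\frac12(a^2-1)$, that is,
$\kappa<1$. The right side of \eqref{eq:B} is strictly increasing in $\kappa$
on $[0,1]$, so $t(a^2-t^2)<a^2-2+t$. This factors as
\[
(t-1)(t^2+t+2-a^2)>0 .
\]
As $t\ge1$, it follows that $t(t+1)>a^2-2>(a-1)a$, and hence $t>a-1$.
The function $x(a^2-x)$ is strictly increasing on $[0,a]$, and $t<a$. So
\eqref{eq:A} gives
\[
n+1>t(a^2-t)>(a-1)(a^2-a+1)=a^3-2a^2+2a-1 ,
\]
contrary to the hypothesis on $n$.
\end{proof}

\section{The bound for spherical two-distance sets}

The midpoints of the edges of a regular simplex show that
$g(n)\ge n(n+1)/2$ for $n\ge3$. For the upper bound we follow the plan of
\cite{yu17,gy18}, which is to use Musin's theorem in one case and to pass to
equiangular lines in $\R^{n+1}$ in the other.

\begin{lem}[Musin \cite{mus09}]\label{lem:musin}
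A spherical two-distance set in $\R^n$ whose inner products $p,q$ satisfy
$p+q\ge0$ has at most $n(n+1)/2$ points.
\end{lem}

We also need a bound for angles that are large compared with those of Theorem
\ref{thm:main}. Inequality \eqref{eq:A} provides one.

\begin{cor}\label{cor:linear}
For $a\ge3$ and every $n$, we have $M_{1/a}(n)\le1+a^2(n-1)/2$.
\end{cor}

\begin{proof}
By \eqref{eq:t} and \eqref{eq:A},
$a^2-1\le t(a^2-t)\le\kappa(n+1)$. Thus $\mu\le(n+1)/2$, and
$N=1+a^2(\mu-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that $S\subset\R^n$ is a spherical two-distance set with inner
products $p>q$ and $|S|>n(n+1)/2$. By Lemma \ref{lem:musin}, $p+q<0$. Put
$h=\sqrt{-(p+q)/2}$. The unit vectors $(x,h)/\sqrt{1+h^2}\in\R^{n+1}$, for
$x\in S$, have inner products $\pm1/a$, where $a=(2-p-q)/(p-q)>1$. Since
$|S|>2(n+1)$, Neumann's theorem shows that $a$ is an odd integer. So $a\ge3$,
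and $a^2\ne n+3$ by hypothesis. Three cases remain.

If $a^2\le n$, then Corollary \ref{cor:linear} gives $|S|\le1+n^2/2$.

If $a^2\in\{n+1,n+2\}$, then $a^2-2\le n+1\le3a^2-16$, and Theorem
\ref{thm:main} gives $|S|\le\frac12(a^2-2)(a^2-1)$.

If $a^2\ge n+4$, then \eqref{eq:rel} gives
\[
|S|\le(n+1)\Bigl(1+\frac n{a^2-n-1}\Bigr)\le(n+1)\Bigl(1+\frac n3\Bigr).
\]
For $n\ge7$ each of these bounds is at most $n(n+1)/2$, a contradiction.
\end{proof}

\section{Discussion and open questions}

The proof of Glazyrin and Yu is also short once its tools are granted. Ours
removes those tools. It has no Gegenbauer polynomials or positivity theorem,
no reduction to odd $a$, no choice of signs, no derived set, and no multiplier
fitted to make two rational functions agree. Its one positivity statement is
that a squared norm is nonnegative.

The case of equality, first settled in \cite{gy18} for odd $a$ and
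$n\le3a^2-16$, can be read off from the same computation. Let
$n\le a^3-2a^2+2a-2$ and $N=\frac12(a^2-2)(a^2-1)$. Then $\kappa=1$, and
\eqref{eq:B} says that $(t-1)(t^2+t+2-a^2)\ge0$. If $t>1$, then $t>a-1$, which
contradicts \eqref{eq:A} as before. Hence $t=1$. All eigenvalues of $F$ now
lie in $[0,\mu]$, and $\tr F^2=\mu\tr F$, so each of them is $0$ or $\mu$.
The lines therefore span a space of dimension $N/\mu=a^2-2$, in which they
attain Gerzon's bound.

The left side of \eqref{eq:A} is always less than $a^3$, so our argument stops
at dimensions of that order, while Balla's theorem reaches about $a^4/4$.
It would be interesting to know whether an equally short argument reaches
order $a^4$. Balla \cite{bal21} also conjectured a sharper bound for all
dimensions. Ge and Liu \cite{gl26} disproved it in general, and ask whether it
holds when $a$ is an odd integer.

\begin{thebibliography}{99}

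\bibitem{bal21}
I. Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{barg14}
A. Barg and W.-H. Yu, \emph{New bounds for equiangular lines}, in Discrete
Geometry and Algebraic Combinatorics, Contemp. Math. \textbf{625}, AMS, 2014,
111--121.

\bibitem{gl26}
C. Ge and S. Liu, \emph{New bounds for equiangular lines and Balla's
conjecture}, arXiv:2606.29392.

\bibitem{gy18}
A. Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and
equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833;
arXiv:1611.09479.

\bibitem{haa48}
J. Haantjes, \emph{Equilateral point-sets in elliptic two- and
three-dimensional spaces}, Nieuw Arch. Wisk. \textbf{22} (1948), 355--362.

\bibitem{ky22}
W.-J. Kao and W.-H. Yu, \emph{Four-point semidefinite bound for equiangular
lines}, arXiv:2203.05828.

\bibitem{lem73}
P. W. H. Lemmens and J. J. Seidel, \emph{Equiangular lines}, J. Algebra
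\textbf{24} (1973), 494--512.

\bibitem{mus09}
O. R. Musin, \emph{Spherical two-distance sets}, J. Combin. Theory Ser. A
\textbf{116} (2009), 988--995.

\bibitem{yu17}
W.-H. Yu, \emph{New bounds for equiangular lines and spherical two-distance
sets}, SIAM J. Discrete Math. \textbf{31} (2017), 908--917; arXiv:1609.01036.

\end{thebibliography}

\end{document}
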